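\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Phase transitions of H\'enon-like maps]
{Phase transitions in the negative spectrum of H\'enon-like maps near the Chebyshev quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the phase transitions of the geometric pressure function $t\in(-\infty,0]\mapsto P(-t\log J^u)$ for all H\'enon-like diffeomorphisms close to the Chebyshev quadratic map. If the fixed saddle near $(-1,0)$ has a transverse homoclinic point, there is none: the pressure is real analytic and equilibrium measures are unique. Otherwise there is exactly one, a freezing transition of first order. A single curve in the parameter plane separates the two cases. These statements hold in class $C^r$ for every $r>2$. In class $C^2$ the same curve decides whether freezing occurs, analyticity in the first case holds for $t\le-1$, and this range is optimal.
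\end{abstract}

\maketitle

\section{Introduction}

The thermodynamic formalism attaches to a dynamical system and a potential a convex function of the inverse temperature, the pressure. The points at which it is not real analytic are called {\it phase transitions}. Transitive uniformly hyperbolic systems with H\"older potentials have none \cite{Bow75}. For nonhyperbolic systems, one would like to know where phase transitions occur and which feature of the dynamics produces them.

The simplest example is the Chebyshev quadratic $T_2(x)=1-2x^2$. Its pressure for the potential $-t\log|T_2'|$ equals $\max\{-t\log4,(1-t)\log2\}$. The corner at $t=-1$ is due to the fixed point $-1$, whose Lyapunov exponent is twice that of every other ergodic measure. In dimension one, transitions at negative $t$ are well understood: see Makarov $\&$ Smirnov \cite{MakSmi00} for rational maps, and \cite{Dob09,PrzRiv19} for interval maps.

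We consider families of H\'enon-like diffeomorphisms
$$f_a\colon(x,y)\mapsto(1-ax^2,0)+b\cdot\Phi(a,b,x,y),\qquad a\text{ near }2,\quad 0<b\ll1,$$
and only those orbits which stay in the square $[-2,2]^2$. For a real number $r\ge2$, the family is {\it of class $C^r$} if $\Phi$ is $C^2$ in $(a,x,y)$ and $C^r$ in $(x,y)$, with norms bounded independently of $b$. Let $P$ and $Q$ be the fixed saddles near $(1/2,0)$ and $(-1,0)$. There is a {\it first bifurcation parameter} $a^*=a^*(b)$ near $2$, at which the horseshoe present for larger $a$ acquires a tangency \cite{BedSmi06,CLR08}.

Let $\mathcal M_0(f)$ be the set of invariant probability measures of $f=f_a$ for which almost every point has a positive Lyapunov exponent. Write $E^u$ for the corresponding direction, $J^u=\|Df|E^u\|$, and $\lambda^u(\mu)=\int\log J^ud\mu$. The {\it geometric pressure function} is
$$\PP(t)=P(-t\log J^u)=\sup\{h_\mu(f)-t\lambda^u(\mu)\colon\mu\in\mathcal M_0(f)\},$$
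and a measure attaining the supremum is an {\it equilibrium measure}. Put $\lambda_M^u=\sup\lambda^u(\mu)$ and $t_c=\inf\{t\colon\PP(t)>-t\lambda_M^u\}$. We say $f$ {\it freezes} if $t_c$ is finite.

Takahasi \cite{Tak16} proved for $C^2$ families that $f_a$ does not freeze if $a\in(a^{**},a^*]$. Here $a^{**}$ is the parameter at which a certain arc $\ell^u\subset W^u(Q)$ near the origin is tangent to $f^{-2}(W^s_{\rm loc}(Q))$. He also proved that $\PP(t)+t\lambda^u_M\to0$ as $t\to-\infty$ when $a=a^*$. This leaves open where freezing sets in, and whether phase transitions of other kinds survive. We answer both questions.

\begin{theorema}
Let $\{f_a\}$ be a H\'enon-like family of class $C^r$, $r\geq2$. There is $\ve_0>0$ such that for every sufficiently small $b$ there is $a_c=2+O(b)$ with the following properties for $|a-2|\le\ve_0$. The saddle $Q$ has a transverse homoclinic point if and only if $a>a_c$. Moreover:
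\begin{itemize}
\item[(I)] If $a>a_c$, then $f_a$ does not freeze, and there are $C,C'>0$ such that
$$e^{C'(t-1)}\le\PP(t)+t\lambda_M^u\le Ce^{t/C}\quad\text{for all }t\le0.$$
Put
$$I=\begin{cases}(-\infty,0]&\text{if }r>2;\\(-\infty,0)&\text{if $r=2$ and $a=a^*$};\\(-\infty,-1]&\text{otherwise}.\end{cases}$$
Then $\PP$ is real analytic at every point of $I$ and strictly convex on $I$. For each $t\in I$ the equilibrium measure is unique. It has positive entropy, is Bernoulli, and has exponential decay of correlations for H\"older observables.

\item[(II)] If $a\le a_c$, then $f_a$ freezes, $\PP$ is not differentiable at $t_c$, and $t_c\to-1$ as $(a,b)\to(2,0)$. For $t<t_c$ the Dirac measure $\delta_Q$ is the only equilibrium measure. If $r>2$, then $\PP$ is real analytic and the equilibrium measure is unique on $(t_c,0]$, and at $t_c$ there are exactly two ergodic equilibrium measures.
\end{itemize}
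\end{theorema}

The range in (I) contains that of \cite{Tak16}: we have $a_c\le a^{**}$, and $a_c<a^{**}$ if $\det Df<0$ (Corollary \ref{threshold}). The constant $C$ does not depend on $a$ or $b$. One might expect $I=(-\infty,0]$ to be possible for all $C^2$ families. This is false, and the endpoint $-1$ cannot be improved.

\begin{theorem}\label{sharp}
For every $\ve>0$ there is a $C^2$ H\'enon-like diffeomorphism, $\ve$-close to $(x,y)\mapsto(T_2(x),0)$ in the $C^2$ norm, such that $Q$ has a transverse homoclinic point and
$$\PP(t)=(1-t)\lambda_M^u/2\quad\text{for }t\in[-1+\ve,0].$$
Its pressure fails to be real analytic at some point of $(-1,-1+\ve]$.
\end{theorem}

Let us compare with other work. At $a=a^*$, Senti $\&$ Takahasi proved the existence of equilibrium measures for all $t\le0$ \cite{SenTak1}. They proved uniqueness for $t$ in any given bounded subinterval of $(-1,\infty)$, when $b$ is small enough \cite{SenTak2}. Leplaideur \cite{Lep11} proved analyticity for a model horseshoe with one orbit of tangency. Berger \cite{Ber19} obtained a unique measure of maximal entropy for strongly regular parameters. The Main Theorem needs no exclusion of parameters.

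Buzzi, Crovisier $\&$ Sarig \cite{BCS1,BCS3} showed that a homoclinic class carries at most one equilibrium measure, and that {\it strong positive recurrence} implies existence, exponential mixing and analyticity. We rely on their theorem (Theorem \ref{BCS} below). Strong positive recurrence is known on surfaces for the zero potential when the entropy is large \cite{BCS3,Bur24}, and for H\"older potentials of small oscillation \cite{LuoYan26}. These results do not cover $-t\log J^u$, which need not be continuous and has large oscillation for large $|t|$. We say nothing about the positive spectrum.

Our proof has two parts. The first shows strong positive recurrence whenever $\PP(t)>(1-t)\lambda^u_M/r$, $t\le0$. It is a weighted version of Burguet's entropy estimate \cite{Bur24}, and uses Yomdin's reparametrizations \cite{Yom87} in the form of \cite{Bur12}, together with the neutral blocks of \cite{BCS2}. The second part shows that every ergodic measure of nearly maximal free energy, except possibly $\delta_Q$, is homoclinically related to $P$. Obata \cite{Oba21} used a similar strategy for the standard map. Here the sizes of invariant manifolds have to be controlled uniformly as the map degenerates, and up to the exact exponent $\lambda^u_M/2$.

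In Sect.2 we count pieces of unstable curves and deduce strong positive recurrence. In Sect.3 we study the invariant manifolds of H\'enon-like maps. In Sect.4 we prove the two theorems.

\section{Local analysis of unstable curves}

\subsection{Preliminaries}
Let $D\subset\mathbb R^2$ be a compact rectangle. For a $C^1$ map $f\colon D\to{\rm Int}(D)$, let $\lambda(z)$ be the largest Lyapunov exponent at $z$ and $\lambda(\mu)=\int\lambda\,d\mu$. We always assume that
$$\lambda_M(f)=\sup_\mu\lambda(\mu)=\lim_{n\to\infty}\frac1n\log\sup_D\|Df^n\|$$
is positive. We write $s=-t$ and
$$\F_s(\mu)=h_\mu(f)+s\lambda(\mu),\qquad\Pi_f(s)=\sup\{\F_s(\mu)\colon\mu\text{ ergodic},\ \lambda(\mu)>0\}.$$
By Ruelle's inequality, for $s\ge0$ this is also the supremum over all invariant measures. We call $f$ {\it admissible} if it is a $C^r$ embedding with $|\det Df|\le1$. Ergodic measures with $\lambda(\mu)>0$ are then hyperbolic of saddle type, and $h_\mu(f)\le\lambda(\mu)$. We use three standard facts.

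\smallskip
\noindent(A) Let $f$ be admissible and $\nu$ ergodic with $\lambda(\nu)>0$. A {\it typical set} is a subset $\Gamma$ of a local unstable manifold $W$, of positive conditional measure, on which $W$ is tangent to $E^u$ and the finitely many ergodic averages under consideration converge uniformly. Suppose that for infinitely many $n$, $\Gamma$ is covered by $O(e^{\gamma n})$ subarcs of $W$ whose first $n$ iterates have uniformly bounded length. Then $h_\nu(f)\le\gamma$. Indeed, each subarc can be cut into $O(n/\rho)$ arcs whose first $n$ iterates are shorter than $\rho$. By \cite{LedYou85}, the conditional measure of the $(n,\rho)$-Bowen ball about almost every point decays at an exponential rate which tends to $h_\nu(f)$ as $\rho\to0$.

\smallskip
\noindent(B) Let $f$ be $C^1$, $s\ge0$ and $\varrho,\eta>0$. There is $C_0\geq1$ such that, for every $g$ sufficiently $C^1$-close to $f$ and every $n$, $D$ has a finite cover $\mathcal U_n$ with ${\rm diam}\,g^l(U)\le\varrho/2$ for $U\in\mathcal U_n$, $0\le l\le n$, and
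$$\sum_{U\in\mathcal U_n}\sup_U\|Dg^n\|^s\le C_0e^{n(\Pi_f(s)+\eta)}.$$
Indeed, by the subadditive variational principle \cite{CFH08}, sums of $\|Df^n\|^s$ over separated sets grow at a rate at most $\Pi_f(s)$. Choosing a separated set greedily, in decreasing order of weight, gives such a cover for $f$ and one large $n$. The same cover serves for nearby $g$, and its dynamical refinements serve for all $n$.

\smallskip
\noindent(C) There are at most $e^{NH(x)}$ sequences of $N$ nonnegative integers with sum $\le xN$, where $H(x)=(1+x)\log(1+x)-x\log x$.

\subsection{Reparametrization}
Write $r=p+\theta$ with $p\in\mathbb N$ and $0<\theta\le1$. For $u\colon[0,1]\to\mathbb R^2$, let $[u]$ be the largest of the sup norms of $u',\ldots,u^{(p-1)}$ and the $\theta$-H\"older constant of $u^{(p-1)}$. A curve $\sigma\colon[0,1]\to D$ is {\it bounded} if $[\sigma']\le\frac1{10}\min|\sigma'|$. Its {\it size} is $|\sigma|=\max|\sigma'|$.

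Restrictions to subintervals are always reparametrized affinely by $[0,1]$. Restricting to an interval of length $\delta$ multiplies $[u]$ by at most $\delta$, so subarcs of bounded curves are bounded. The endpoints of a bounded curve are at distance at least $\frac9{10}|\sigma|$. The next lemma is a variant of the reparametrization lemma of \cite{Bur12}.

\begin{lemma}\label{step}
There is $C_r$ with the following property. Let $g\colon D\to D$ be $C^r$ and $j\le k$. There is $\varrho>0$, depending only on an upper bound for $\|g\|_{C^r}$ and a lower bound for $k$, such that for every bounded curve $\sigma$ of size $\le\varrho$ the set
$$E=\left\{u\colon\|Dg(\sigma(u))\|\le e^k,\ \ e^j\le|(g\circ\sigma)'(u)|/|\sigma'(u)|\le e^{j+1}\right\}$$
is covered by at most $C_re^{(k-j)/(r-1)}$ intervals, on each of which $g\circ\sigma$ is bounded and of size at most $e^{j-(k-j)/(r-1)}|\sigma|$.
\end{lemma}

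\begin{proof}
Assume $E\ne\emptyset$ and put $w=(g\circ\sigma)'$. Comparing $Dg\circ\sigma$ with its value at a point of $E$ gives
$$[w]\le e^k|\sigma|/10+O(\|g\|_{C^r}|\sigma|^2)\le e^k|\sigma|$$
if $\varrho$ is small. Cut $[0,1]$ into $\lceil e^{(k-j)/(r-1)}\rceil$ equal intervals. On each of them, after rescaling the variable, $w=\pi+R$, where $\pi$ is a Taylor polynomial of degree $<p$ and $|R|,[R]\le e^j|\sigma|$.

On $E$ we have $|\pi|<5e^j|\sigma|$, and the set where this inequality holds consists of at most $p$ intervals. Rescale each of them. All norms on polynomials of degree $<p$ are equivalent, so now $[w]\le Ce^j|\sigma|$ and $|w|\le6e^j|\sigma|$, with $C$ depending only on $r$. Cut each interval into a large number, depending only on $r$, of equal parts, and keep those which meet $E$. Since $|w|\ge\frac9{10}e^j|\sigma|$ on $E$, the curve $g\circ\sigma$ is bounded on these parts and has the required size.
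\end{proof}

\subsection{Upper bounds for the free energy}
In this subsection the maps $f_i$ are admissible, are bounded in $C^r$, and converge in $C^1$ to a map $f\colon D\to{\rm Int}(D)$. We begin with a crude bound, in which $f$ need not be invertible.

\begin{lemma}\label{crude}
For $s\ge0$, $\limsup_i\Pi_{f_i}(s)\le\Pi_f(s)+\lambda_M(f)/(r-1)$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and a large $q$. Take an integer $k\le q(\lambda_M(f)+\eta)$ with $\sup\|Df^q\|<e^k$. Take $\varrho$ from Lemma \ref{step} for the maps $g=f_i^q$, and then $C_0$ from (B). Let $i$ be large, $\nu$ an ergodic measure of $f_i$ with $\lambda(\nu)>0$, $\Gamma$ a typical set, and $n=Nq$ large.

The {\it code} of $z\in\Gamma$ consists of the integers $j_l=\lfloor\log\|Dg|E^u_{g^lz}\|\rfloor$, $0\le l<N$, and of a set $U\in\mathcal U_n$ containing $z$. Fix a code and cut $W$ into bounded curves of size $\le\varrho$. Apply Lemma \ref{step} $N$ times. After each application {\it trim} every piece, that is, keep only the smallest subarc containing its points which come from points with the given code. These points lie in a set of diameter $\le\varrho/2$, so the trimmed pieces have size $\le\varrho$.

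We obtain $O(C_r^N\exp\sum_l\frac{k-j_l}{r-1})$ pieces, and $\sum_l(k-j_l)\le N(k-q\lambda(\nu)+2)$. Summing over the sequences $(j_l)$ with the help of (C), we cover $\Gamma\cap U$ by
\begin{equation}\label{count}
O\left(\exp N\left(\frac{k-q\lambda(\nu)}{r-1}+C_r'\log(k+3)\right)\right)
\end{equation}
arcs as in (A). Since $\|Df_i^n\|\ge e^{n(\lambda(\nu)-\eta)}$ on $\Gamma$, at most $C_0e^{n(\Pi_f(s)+\eta-s\lambda(\nu)+s\eta)}$ sets $U$ meet $\Gamma$. Now apply (A), and let $q\to\infty$ and $\eta\to0$.
\end{proof}

\begin{prop}\label{fine}
Assume $f$ is admissible. Let $s\geq0$ and $\alpha>\lambda_M(f)/r$. Let $\nu_i$ be ergodic for $f_i$, with $\lambda(\nu_i)>\alpha$ and $\nu_i\to\mu$. After passing to a subsequence, there is $\beta\in[0,1]$ such that
$$\limsup_i\F_s(\nu_i)\le\beta\,\Pi_f(s)+(1-\beta)(1+s)\alpha.$$
If $\beta=1$, then $\lambda(z)\ge\alpha$ for $\mu$-a.e.\ $z$, and $\lambda(\nu_i)\to\lambda(\mu)$.
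\end{prop}

\begin{proof}
{\it Step 1 (definition of $\beta$).}
Let the maps act on pairs $(z,E)$, where $E$ is a direction at $z$. Put $\phi(z,E)=\log\|Df_i(z)|E\|$, suppressing the index $i$, and fix a common bound $A\geq1$ for $|\phi|+\alpha$. Let $\hat\nu_i$ be the lift of $\nu_i$ to $E^u$. We may assume $\hat\nu_i\to\hat\mu$.

Call $n$ a {\it hyperbolic time} of an orbit if the sum of $\phi-\alpha$ over $[m,n)$ is nonnegative for every $m<n$. For $\hat\nu_i$-a.e.\ orbit these times have positive density. If $n<n'$ are consecutive hyperbolic times, we call $[n,n')$ a {\it gap}. The sum of $\phi-\alpha$ is negative over each proper initial segment of a gap, and lies in $[0,A]$ over the whole gap.

Let $G_i^L$ be the set of points for which the gap containing the time $0$ has length $\le L$. Along a subsequence, $\hat\nu_i|G_i^L$ converges to a measure $\hat m^L$ for every $L$. These measures increase with $L$ to some $\hat m\le\hat\mu$. Let $\beta$ be the mass of $\hat m$. The measure $\hat\nu_i|G_i^L$ differs from its image by at most $2/L$ in total variation, so $\hat m$ is invariant.

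On $G_i^L$ all backward sums of $\phi-\alpha$ are at least $-AL$, and this property passes to $\hat m^L$. Hence the ergodic average of $\phi$ is at least $\alpha$ at $\hat m$-a.e.\ $(z,E)$. This average is a Lyapunov exponent at $z$, and it must be $\lambda(z)$ because $|\det Df|\le1$. This proves the last assertion of the proposition. It also shows that the nonnegative function
$$\Delta_q(z,E)=\log\|Df^q(z)\|-\log\|Df^q(z)|E\|$$
satisfies $\int\Delta_q\,d\hat m=o(q)$.

\smallskip
\noindent{\it Step 2 (division of orbits).}
Fix $\eta>0$. Below, the constants in $O(\eta)$ depend only on $A,r,s$. Choose $q\geq3$ such that
$$\sup\|Df^q\|<e^{qr\alpha},\qquad\int\Delta_q\,d\hat m<\eta q,\qquad\log q\le\eta q.$$
Take $\varrho$ from Lemma \ref{step} for $g=f_i^q$ and $k\ge-Aq$, and then $C_0$ from (B). Choose $L$ with $q+\log C_0\le\eta L$ and such that $\hat m^L$ has mass $>\beta-\eta$. For all large $i$ we have $\hat\nu_i(G_i^L)=\beta+O(\eta)$ and $\int_{G_i^L}\Delta_q\,d\hat\nu_i<\eta q$, where $\Delta_q$ is now formed with $f_i$.

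Fix such an $i$, a typical set $\Gamma$ for $\nu_i$, and a large $n$. For $z\in\Gamma$ and an offset $o\in[0,q)$, divide $[o,n)$ into {\it steps} of length $q$. The fewer than $2q$ iterates left over affect our counts only by a constant factor. A step is {\it neutral} if it lies in a gap of length $>L$ contained in $[0,n)$, and {\it free} otherwise. A {\it run} is a maximal string of free steps, or of neutral steps in the same gap. The gaps containing $0$ and $n$ have length $o(n)$, uniformly on $\Gamma$. Therefore:
\begin{itemize}
\item[(i)] there are at most $2n/L+1$ runs, and the free steps have total length $(\beta+O(\eta))n$;
\item[(ii)] for a suitable offset, the sum of $\Delta_q$ over the initial points of the free steps is $O(\eta n)$, as one sees by averaging over $o$;
\item[(iii)] along a neutral run, all initial sums of $\phi-\alpha$ are at most $2Aq$, and the total sum is at least $-2Aq$.
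\end{itemize}

\noindent{\it Step 3 (counting).}
To each step attach $j=\lfloor\log\|Dg|E^u\|\rfloor$. Attach also $k=\lceil\log\|Dg\|\rceil$ if the step is free, and $k=qr\alpha$ if it is neutral. The {\it type} of $z$ consists of the offset from (ii), the division into runs, and these numbers. There are $e^{O(\eta n)}$ types. The {\it code} of $z$ consists of its type and, for each free run of length $m$, a set $U\in\mathcal U_m$ containing the initial point of that run.

Fix a code and apply Lemma \ref{step} at every step. On free steps, trim as in Lemma \ref{crude}. By (ii), all the free steps together multiply the number of pieces by $e^{O(\eta n)}$. On a neutral step sizes are multiplied by at most $e^{\frac r{r-1}(j-q\alpha)}$. So by (iii), if we cut each piece into $\lceil e^{4Aq}\rceil$ equal parts at the start of a neutral run, all sizes remain $\le\varrho$ throughout the run. For a neutral run of length $m$, (iii) also gives
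$$\sum(k-j)\le(r-1)\alpha m+2Aq+m/q.$$
Thus the points with a given code are covered by $e^{(1-\beta)\alpha n+O(\eta n)}$ arcs as in (A).

By (iii) again, for every code that occurs on $\Gamma$,
$$e^{s(\lambda(\nu_i)-\eta)n}\le e^{s(1-\beta)\alpha n+O(\eta n)}\prod_{\text{free runs}}\sup_U\|Df_i^m\|^s.$$
By (B) and (i), the sum of these products over all codes of a given type is at most $e^{\beta\Pi_f(s)n+O(\eta n)}$. This bounds the number of codes that occur, and (A) gives
$$h_{\nu_i}(f_i)\le(1-\beta)\alpha+\beta\Pi_f(s)+s(1-\beta)\alpha-s\lambda(\nu_i)+O(\eta).\qedhere$$
\end{proof}

Measures with $\lambda(\nu)\le\alpha$ satisfy $\F_s(\nu)\le(1+s)\alpha$. So for admissible $f$ and $s\geq0$ we obtain
\begin{equation}\label{usc}
\limsup_i\Pi_{f_i}(s)\le\max\{\Pi_f(s),(1+s)\lambda_M(f)/r\}.
\end{equation}

\subsection{Strong positive recurrence}
Two ergodic measures of saddle type are {\it homoclinically related} if, for points in sets of positive measure, the unstable manifolds of each meet the stable manifolds of the other transversely. This is an equivalence relation \cite{BCS1}. Each equivalence class consists of the ergodic measures carried by an invariant Borel set $X$, called a {\it Borel homoclinic class} \cite{BCS3}. Put $\Pi_X(s)=\sup\{\F_s(\mu)\colon\mu(X)=1\}$.

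A {\it $(\chi,\eta)$-Pesin block} is a set of points $z$ such that, for one constant $M$,
$$\|Df^k|E^s_{f^nz}\|,\ \|Df^{-k}|E^u_{f^nz}\|\le Me^{-\chi k+\eta|n|}\quad(n\in\mathbb Z,\ k\ge0).$$
The potential $s\log J^u$ is {\it strongly positively recurrent} (SPR) on $X$ if there is $\chi>0$ with the following property. For every $\eta>0$, some Borel $(\chi,\eta)$-Pesin block has measure bounded away from zero for all ergodic $\nu$ on $X$ with $\F_s(\nu)$ sufficiently close to $\Pi_X(s)$.

\begin{theorem}[{\cite[Theorem G]{BCS3}}, for multiples of the geometric potential]\label{BCS}
Let $X$ be a Borel homoclinic class of a $C^2$ diffeomorphism of a closed surface, and let $s\log J^u$ be SPR on $X$. Then exactly one measure on $X$ attains $\Pi_X(s)$, and $\Pi_X$ is real analytic near $s$. If $X$ contains a fixed point, this measure is Bernoulli and has exponential decay of correlations for H\"older observables.
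\end{theorem}

An admissible map extends to a diffeomorphism of the sphere. Since $f(D)\subset{\rm Int}(D)$, a measure homoclinically related to a measure on $D$ is itself carried by $D$. So the theorem applies to admissible maps. The next lemma follows the argument of \cite[Theorem 3.1]{BCS3}.

\begin{lemma}\label{SPR}
Let $f$ be admissible and $s\ge0$. Suppose that for some $\alpha>0$:
\begin{itemize}
\item[$(*)$] if $\nu_i$ are ergodic, $\nu_i\to\mu$ and $\F_s(\nu_i)\to\Pi_f(s)$, then $\lambda(z)\ge\alpha$ $\mu$-a.e.\ and $\lambda(\nu_i)\to\lambda(\mu)$.
\end{itemize}
Then $s\log J^u$ is SPR on every class $X$ with $\Pi_X(s)=\Pi_f(s)$. Condition $(*)$ holds if $\Pi_f(s)>(1+s)\lambda_M(f)/r$.
\end{lemma}

\begin{proof}
For the last assertion take $\lambda_M(f)/r<\alpha<\Pi_f(s)/(1+s)$ and $f_i=f$. Then $\lambda(\nu_i)>\alpha$ for large $i$, and Proposition \ref{fine} forces $\beta=1$.

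Now put $\chi=\alpha/3$ and let $0<\eta\le\chi$. If the first assertion fails, there are measures $\nu_i\to\mu$ as in $(*)$ which give mass $<1/2$ to the maximal $(\chi,\eta)$-Pesin block with constant $M=i$. We may assume that their lifts to $E^u$ and $E^s$ converge. By $(*)$ and the continuity of $\log|\det Df|$, the integrals of $\phi$ for the two limits are the two averaged exponents of $\mu$. Hence the ergodic average of $\phi$ is a.e.\ at least $\alpha$ for the first limit, and a.e.\ at most $-\alpha$ for the second.

It follows that, given $\tau>0$, there is $N$ such that the set
$$G=\{z\colon\|Df^N|E^s_z\|<e^{-2\chi N},\ \|Df^{-N}|E^u_z\|<e^{-2\chi N}\}$$
has $\nu_i(G)>1-\tau$ for all large $i$, since both conditions are open in $(z,E)$. By the maximal ergodic inequality, on a set of $\nu_i$-measure at least $1/2$ we have
$$\#\{|l|\le n\colon f^lz\notin G\}\le4\tau(2n+1)\quad\text{for all }n.$$
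For such $z$, averaging over the $N$ ways of cutting an orbit segment into blocks of length $N$ gives
$$\log\|Df^k|E^s_{f^nz}\|\le-2\chi k+C\tau(|n|+k)+CN,$$
with $C$ depending only on $f$ and $\alpha$. The same holds for $Df^{-k}|E^u$. If $C\tau\le\eta$, these points lie in a Pesin block with constant $e^{CN}$. This is a contradiction.
\end{proof}

\section{Global geometry}

In this section $f$ is any $C^r$ embedding of $[-2,2]^2$ within $C^r$ distance $\ve$ of $(x,y)\mapsto(T_2(x),0)$. The number $\ve$ is chosen last, and the positive constants $C,c$ do not depend on it. Put $B=[-\frac32,\frac32]\times[-1,1]$. Let $K^-$ be the set of points whose backward orbit lies in $B$, and $K$ the set of points whose whole orbit lies in $B$. Every orbit which stays in the square lies in $K$.

To apply Sect.2, put $D=[-10,10]\times[-1,1]$ and replace $f$ by $(x,y)\mapsto f(\varsigma(x),y)$. Here $\varsigma\colon[-10,10]\to[-2,2]$ is a fixed smooth embedding which is the identity on $[-\frac32,\frac32]$ and has $\varsigma'\le1/20$ on $[-10,-3]$. The new map is admissible and agrees with $f$ on $B$. Every orbit leaving $B$ converges to a sink. Thus $\PP(t)=\Pi_f(-t)$. Note that $f(D)\subset\{|y|\le\ve\}$.

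\subsection{The saddle $Q$}
Put $\Lambda=\lambda(\delta_Q)=\log4+O(\ve)$. Local invariant manifolds of a hyperbolic fixed point depend continuously on the map in the $C^2$ topology and differentiably on parameters. This remains true at the non-invertible map $(T_2(x),0)$; see e.g.\ \cite[Sect.7]{MorVia93}. So $W^s_{\rm loc}(Q)$ is a graph $x=\psi(y)$, $|y|\le1$, where $\psi$ is $O(\ve)$-close to $-1$ in $C^2$.

Put $\xi(x,y)=x-\psi(y)$. Since $\xi\circ f$ vanishes where $\xi$ does,
\begin{equation}\label{xi}
\xi(fz)=\theta(z)\xi(z),\qquad\theta(z)=2(1-x)+O(\ve),\qquad\theta(Q)=e^\Lambda,
\end{equation}
and $\theta$ is uniformly Lipschitz. In particular, on $K$ we have $\xi\ge0$, $|x|\le1+O(\ve)$ and $\|Df\|\le5$. Along an orbit segment in $\{x\le-1/5\}$, $|\xi|$ at least doubles at each iterate, and $|y(fz)-y(Q)|\le C\ve|z-Q|$. Hence for such a segment
\begin{equation}\label{sum}
\sum_{i=0}^n|f^iz-Q|\le C(|\xi(f^nz)|+|y(z)|+\ve).
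\end{equation}

Fix a small constant $\delta_0$ and put $V=K\cap\{x\le-1+\delta_0\}$. The next lemma is a quantitative form of \cite[Lemma 2.4]{Tak16}.

\begin{lemma}\label{norm}
There is $c_0\in(0,1)$ such that for $z\in K$ and $n\ge0$,
$$\|Df^n(z)\|\le C\exp\left(\Lambda n-c_0\#\{0\le i<n\colon f^iz\notin V\}\right).$$
In particular $\lambda(\mu)\le\Lambda-c_0\mu(K\setminus V)$ for measures on $K$, and $\lambda_M(f)=\Lambda$.
\end{lemma}

\begin{proof}
Use the norm $\|\cdot\|_*$ for which the unit eigenvectors of $Df(Q)$ are orthonormal. These vectors are $O(\ve)$-close to the standard basis. The function $\rho=\log\|Df\|_*-\Lambda$ satisfies $\rho\le C|z-Q|$ and $\rho\le\log(|x|+C\ve)$.

Thus $\rho\le-\delta_0/2$ where $|x|\le1-\delta_0$, and $\rho\le C\ve$ on $K$. By \eqref{sum}, the sum of $\rho$ over a stay in $V$ is at most $C\delta_0$. An orbit can enter $V$ only from $\{x>1-\delta_0\}$. Each point of $K$ in the latter set is the image of a point with $|x|\le\sqrt{\delta_0}$, where $\rho\le-1$. This term outweighs the two contributions which follow it, so the estimate holds with $c_0=\delta_0/2$.
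\end{proof}

We shall also use the following observation. If $J^u(z)\ge1/2$, then $E^u_{fz}$ has slope $O(\ve)$. Therefore
\begin{equation}\label{persist}
J^u(z)\ge1/2\ \text{ and }\ fz\in V\quad\Longrightarrow\quad J^u(fz)\ge3.
\end{equation}

\subsection{The homoclinic threshold}
A {\it horizontal curve} is a graph $y=g(x)$ with $|g|,|g'|,|g''|\le1$. A {\it vertical curve} is a graph $x=g(y)$, $|y|\le1$, with $|g'|\le1/10$.

Let $\ell$ be a vertical curve in $\{-1.1\le x\le0.99\}$. Then $B\cap f^{-1}\ell$ consists of two vertical curves, $\ell_L\subset\{x<0\}$ and $\ell_R\subset\{x>0\}$. They are mapped onto disjoint subarcs of $\ell$, with contraction factor $O(\ve)$. By connectedness, the order of these two subarcs does not depend on $\ell$. Put $(e,e')=(L,R)$ if $\det Df>0$, and $(e,e')=(R,L)$ if $\det Df<0$. Then $f$ preserves the upward direction on $\ell_e$ and reverses it on $\ell_{e'}$.

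The {\it itinerary} of $z\in K^-$ records the signs of $x$ at $f^{-1}z,f^{-2}z,\ldots$ by the letters $L,R$. Put $I_0=[-\frac14,\frac14]$. The pullbacks of the lines $\{x=x_0\}$, $x_0\in I_0$, along $eee\cdots$ and $e'ee\cdots$ stay in $\{-1.01\le x\le0.95\}$. So each such line contains exactly one point with each of these two itineraries. These points form two horizontal curves $\gamma^1,\gamma^2$ over $I_0$. They lie in $W^u(Q)$ if $\det Df>0$, and in $W^u(P)$ if $\det Df<0$.

On a horizontal curve $\gamma$ over $I_0$, the function $\xi\circ f^2$ is $O(\ve)$-close in $C^2$ to $8x^2-8x^4$. So its second derivative is at least $9$, and it exceeds $2/5$ at the endpoints. Define
$$d(\gamma)=\min_\gamma\xi\circ f^2=O(\ve),\qquad d=d(f)=\min\{d(\gamma^1),d(\gamma^2)\}.$$

\begin{lemma}\label{extreme}
If $w\in K^-$ and $x(w)\in I_0$, then $\xi(f^2w)\ge d$. The inequality is strict unless $w\in\gamma^1\cup\gamma^2$.
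\end{lemma}

\begin{proof}
Say $f(\ell_e)$ lies above $f(\ell_{e'})$; the other case is symmetric. Let $\ell$ be a vertical curve whose pullbacks along $eee\cdots$ are defined. The point with this itinerary is the highest point of $K^-\cap\ell$. To see this, compare it with any other point at the first letter where their itineraries differ; the preceding iterates preserve the order. Applying the same statement to $\ell_{e'}$, we see that the point with itinerary $e'ee\cdots$ is the lowest.

So $w$ lies in the region between $\gamma^1$ and $\gamma^2$. The function $\xi\circ f^2$ has no critical point there, because $f$ is a diffeomorphism. Its minimum over the region is therefore attained only on $\gamma^1\cup\gamma^2$.
\end{proof}

\begin{lemma}\label{trap}
Let $d\ge0$. If $w\in K^-$ and $\xi(w)<d$, then the backward orbit of $w$ stays in $\{x<0\}$ and converges to $Q$. Moreover, $Q$ has no transverse homoclinic point.
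\end{lemma}

\begin{proof}
We have $|x(f^{-1}w)|\ge1-O(\ve)$. If $x(f^{-1}w)>0$, then $x(f^{-2}w)\in I_0$, which contradicts Lemma \ref{extreme}. So $x(f^{-1}w)<0$. By \eqref{xi}, $\xi(f^{-1}w)<d$ and $|\xi(f^{-1}w)|\le|\xi(w)|/3$. The first assertion follows by induction.

A transverse homoclinic orbit would contain a point of $W^s_{\rm loc}(Q)$ whose backward orbit visits $\{x>0\}$. Nearby points of $W^u(Q)$ with $\xi<0$ would contradict the first assertion.
\end{proof}

Next we measure how closely $W^u(P)$ approaches $Q$. Put
$$S_0=B\cap\{-\tfrac12\le x\le\tfrac9{10}\},\qquad S_{n+1}=B\cap\{x<0\}\cap f^{-1}(S_n).$$
Each $S_n$ is a strip between two vertical curves. By \eqref{xi} and \eqref{sum}, there is $c_1>0$ such that
\begin{equation}\label{Sn}
2c_1e^{-\Lambda n}\le\xi\le Ce^{-\Lambda n}\quad\text{on }S_n.
\end{equation}
An {\it $n$-arc} is an arc in $S_n$ joining its two vertical sides, whose $n$-th image is a horizontal curve, and whose tangent vectors satisfy $|Df^nv|\ge c|v|$. Both $W^u(P)$ and $W^u(Q)$ contain a $0$-arc.

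\begin{lemma}\label{reach}
If $n\ge2$ and $d\le\frac12c_1e^{-\Lambda n}$, then $W^u(P)$ contains an $n$-arc. If $d<0$, then $P$ and $Q$ are homoclinically related.
\end{lemma}

\begin{proof}
We first claim that if $\gamma$ is a horizontal curve over $I_0$, $n\ge2$ and $d(\gamma)\le c_1e^{-\Lambda n}$, then $f^2\gamma$ contains an $n$-arc. Use the coordinates $(\xi,y)$. Note that $\xi\le1/4$ on $S_n$. By convexity and \eqref{Sn}, an arc of $f^2\gamma$ crosses $S_n$, and along it the derivative of $\xi\circ f^2|_\gamma$ has modulus at least $ce^{-\Lambda n/2}$. This arc is a graph $y=g(\xi)$ with
$$|g'|\le C\ve e^{\Lambda n/2},\qquad|g''|\le C\ve e^{3\Lambda n/2},\qquad\xi|g'|\le1.$$
On $S_1\cup\cdots\cup S_n$ we have $\partial_\xi(\xi\circ f)=4|x|+O(\ve)$ and $\partial_y(\xi\circ f)=O(\ve\xi)$. So the image of a graph in this set with $\xi|g'|\le1$ is a graph $\bar g$ with
$$|\bar g'|\le C\ve(1+|g'|),\qquad|\bar g''|\le C\ve\left((1+|g'|)^3+|g''|\right),$$
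and the condition $\xi|\bar g'|\le1$ persists. After $n$ iterates both derivatives are at most $C\ve+(C\ve)^n$. The $\xi$-component of a tangent vector has grown by a factor at least $c3^n$, which exceeds $c(1+|g'|)$ for the initial graph. This proves the claim.

Now suppose $W^u(P)$ contains an $n$-arc $\Gamma$, $n\ge2$. We show that it contains a horizontal curve $\gamma$ over $I_0$ with
\begin{equation}\label{better}
d(\gamma)\le d+(C\ve)^n.
\end{equation}
If $\det Df<0$, take $\gamma^1$ or $\gamma^2$. If $\det Df>0$, then $f^n\Gamma$ and $f^{n+1}\Gamma$ contain horizontal curves over $I_0$ whose itineraries begin with $L^n$ and $RL^n$. They are $(C\ve)^n$-close to $\gamma^1$ and $\gamma^2$, so one of them satisfies \eqref{better}.

The claim applied to the $0$-arc gives a $2$-arc in $W^u(P)$. The claim and \eqref{better} then give the first assertion by induction on $n$. If $d<0$, then \eqref{better} gives $d(\gamma)<0$ for large $n$. By convexity $\xi\circ f^2$ has a simple zero on $\gamma$, so $W^u(P)$ meets $W^s(Q)$ transversely. Finally, the $0$-arc in $W^u(Q)$ crosses $W^s_{\rm loc}(P)$ transversely.
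\end{proof}

\begin{cor}\label{threshold}
For a H\'enon-like family and small $\ve_0$ and $b$, there is $a_c=2+O(b)$ such that, for $|a-2|\le\ve_0$, the following are equivalent: $a>a_c$; $d(f_a)<0$; $Q$ has a transverse homoclinic point. We have $a_c\le a^{**}$, with strict inequality if $\det Df<0$.
\end{cor}

\begin{proof}
The last two conditions are equivalent by Lemmas \ref{trap} and \ref{reach}. As $b\to0$, the function $(a,x)\mapsto\xi\circ f_a^2$ on $\gamma^1$ or $\gamma^2$ converges in $C^1$ to $1-a(1-ax^2)^2-x_a$. Here $x_a$ is the fixed point of $1-ax^2$ near $-1$, and $dx_a/da=1/3$ at $a=2$. So the $a$-derivative of this function is at most $-1/2$ for $x\in I_0$. Hence $d(f_a)$ decreases at a rate at least $1/2$. It equals $O(b)$ at $a=2$, which gives $a_c$.

At $a=a^{**}$, the function $\xi\circ f^2$ vanishes at a point of $\ell^u\subset K^-$. So $d\le0$ by Lemma \ref{extreme}. If $\det Df<0$, then $\ell^u\subset W^u(Q)$ is disjoint from $\gamma^1\cup\gamma^2\subset W^u(P)$, and so $d<0$.
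\end{proof}

\subsection{Stable manifolds}
The next lemma is a version of the long stable leaves of \cite{BenCar91,MorVia93}.

\begin{lemma}\label{leaf}
Fix $\kappa\in(0,1)$ and let $\ve$ be small. Let $z\in K$, and suppose that a unit vector $v$ satisfies $|Df^n(z)v|\ge\kappa$ for all $n\ge0$. Then $z$ lies on a nearly vertical $C^1$ curve of length $O(\sqrt\ve)$ which crosses the strip $\{|y|\le\ve\}$ and whose tangent vectors satisfy $|Df^nw|\le C\ve^{n/4}|w|$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Put $z_n=f^nz$, $A_n=|Df^n(z)v|\in[\kappa,5^n]$ and $\vartheta=\ve^{1/4}$. Take orthonormal frames at $z_n$ with first vector along $Df^n(z)v$. In these frames $Df(z_n)$ is upper triangular. Its diagonal entries are $A_{n+1}/A_n$ and $\delta_n$, and its third entry $c_n$ has modulus at most $5$. Since $|\det Df|\le C\ve$,
$$|\delta_m\cdots\delta_{n-1}|\le(C\ve)^{n-m}5^m/\kappa.$$
Consider the linear system $w_{n+1}=Df(z_n)w_n+R_n$ with $|R_n|\le R\vartheta^{2n}$, and prescribe the second coordinate $w_0^{(2)}=\tau$. A solution is given by
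\begin{align*}
w_n^{(2)}&=\delta_0\cdots\delta_{n-1}\tau+\sum_{m<n}\delta_{m+1}\cdots\delta_{n-1}R_m^{(2)},\\
w_n^{(1)}&=-\sum_{m\ge n}\frac{A_n}{A_{m+1}}\left(c_mw_m^{(2)}+R_m^{(1)}\right).
\end{align*}
As $25\vartheta\le1$ and $C\ve\le\vartheta^2$, it satisfies $\|w\|:=\sup_n|w_n|\vartheta^{-n}\le C(|\tau|+R/\vartheta)$.

Now substitute $R_n=f(z_n+w_n)-z_{n+1}-Df(z_n)w_n$. Then $R\le C\|w\|^2$, and the dependence on $w$ is $C^1$ with derivative $O(\|w\|)$. For $|\tau|\le\vartheta^2$ we get a contraction of a ball of radius $C\vartheta^2$. Its fixed point is $C^1$ in $\tau$, and satisfies $|w_n'(\tau)|\le C\vartheta^n$ and $|w_0'(\tau)|\ge1$. The required curve is $\tau\mapsto z+w_0(\tau)$. Indeed $\|Df(z)\|\ge\kappa$ gives $|x(z)|\ge\kappa/5$, so contracted vectors are nearly vertical.
\end{proof}

\begin{prop}\label{stable}
Let $\mu\ne\delta_Q$ be ergodic with $\lambda(\mu)>0$. Then $W^s(z)$ meets $W^u(P)$ transversely for $\mu$-a.e.\ $z$.
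\end{prop}

\begin{proof}
Almost every point has $\xi>0$, and $\xi\ge d$ by Lemma \ref{trap}. On a set of positive measure, $\|Df^n|E^u_z\|\ge1$ for all $n\ge0$. Take $z$ in this set. Replacing $z$ by $fz$ if necessary, assume $x(z)\le4/5$. Let $n\geq0$ be the first time with $x(f^nz)\ge-2/5$. Then $x(f^nz)\le4/5$ and $z\in S_n$, so $d\le Ce^{-\Lambda n}$ by \eqref{Sn}.

Fix $N$ with $Ce^{-\Lambda N}\le c_1/2$. If $n\le N+1$, replace $(z,n)$ by $(f^nz,0)$. Otherwise replace it by $(f^Nz,n-N)$. In both cases $W^u(P)$ contains an $n$-arc, by Lemma \ref{reach}, and Lemma \ref{leaf} applies at $z$ with $\kappa=5^{-N-2}$.

The curve given by Lemma \ref{leaf} lies in $W^s(z)$. It lies in $S_n$, because its iterates stay $O(\sqrt\ve)$-close to those of $z$. So it meets the $n$-arc. If $n=0$, the intersection is transverse because of the slopes. If $n\ge2$, it is transverse because $Df^n$ contracts one tangent by $C\ve^{n/4}$ and the other by no more than a constant. The conclusion of the proposition defines an invariant set, so it holds a.e.
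\end{proof}

\subsection{Unstable manifolds}
Call a $C^1$ curve {\it nearly straight} if its tangent vectors make angles at most $\pi/6$ with one fixed vector. Bounded curves are nearly straight. The $T_2$-preimages of $1/2$ are dense in $[-1,1]$ and are not critical. So for each $\delta>0$ and small $\ve$, $W^s(P)$ contains vertical curves which are $\delta/3$-dense over $[-1,1]$. This gives the following.
\begin{itemize}
\item[(D)] Fix $\delta>0$ and let $\ve$ be small. A nearly straight curve in $\{|y|\le\ve\}$ whose projection covers a subinterval of $[-1,1]$ of length $\delta$ meets $W^s(P)$ transversely.
\end{itemize}

Let $\mu$ be ergodic with $\lambda(\mu)>0$. For a point $z$ with an unstable direction put
$$J_m=\|Df^m|E^u_{f^{-m}z}\|,\qquad N_m=\#\{1\le i\le m\colon f^{-i}z\notin V\},$$
$$R_m=\Lambda m-c_0N_m,\qquad\Sigma(z)=\sum_{m\ge0}e^{R_m}J_m^{-2}.$$

\begin{lemma}\label{size}
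For $\mu$-a.e.\ $z$ with $\Sigma(z)\le M$, there is a curve $\sigma\colon[-\delta,\delta]\to W^u(z)\cap K^-$, where $\delta=c/M$, such that $\sigma(0)=z$, $|\sigma'(0)|=1$ and $|\sigma'-\sigma'(0)|\le1/2$.
\end{lemma}

\begin{proof}
Lemma \ref{norm} gives $\|Df^{i-m}(f^{-i}z)\|\le Ce^{R_i-R_m}$ for $i\ge m$. In particular $J_m\le Ce^{R_m}$, and hence $J_m^{-1}\le CM$.

By recurrence, there are $C_z$ and arbitrarily large $n$ such that $W^u_{\rm loc}(f^{-n}z)$ has radius at least $1/C_z$ and curvature at most $C_z$. For such $n$, parametrize it on $[-\delta,\delta]$ by a curve $\sigma_n$ of constant speed $J_n^{-1}$ with $\sigma_n(0)=f^{-n}z$. Put $\sigma_m=f^{n-m}\circ\sigma_n$ and $u_m=\sigma_m'-\sigma_m'(0)$. Then $|\sigma_m'(0)|=J_m^{-1}$ and $|u_n|\le C_z\delta J_n^{-2}$.

We prove $|u_m|\le\frac12J_m^{-1}$ by descending induction on $m$. If this holds for $i$, then $\sigma_i$ stays within $2\delta J_i^{-1}\le Cc$ of $f^{-i}z$, hence in $B$, and
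$$|u_{i-1}-Df(f^{-i}z)u_i|\le C\delta J_i^{-2}.$$
So if it holds for all $i>m$, then
$$|u_m|\le C\delta e^{-R_m}\Big(C_ze^{R_n}J_n^{-2}+\sum_{i>m}e^{R_i}J_i^{-2}\Big)\le C\delta MJ_m^{-1}.$$
The last inequality holds for large $n$, because $e^{R_n}J_n^{-2}\to0$. For small $c$ the induction closes. Take $\sigma=\sigma_0$.
\end{proof}

\begin{prop}\label{unstable}
Fix $\eta>0$ and let $\ve$ be small. Let $\mu\neq\delta_Q$ be ergodic, with $\lambda(\mu)>0$, and not homoclinically related to $P$. Then
$$2\lambda(\mu)\le\Lambda-\tfrac12c_0\,\mu(K\setminus V)\quad\text{and}\quad h_\mu(f)\le\Lambda/r+\eta.$$
\end{prop}

\begin{proof}
By Proposition \ref{stable}, for a.e.\ $z$ the manifold $W^u(z)$ has no transverse intersection with $W^s(P)$.

Suppose the first inequality fails. By the maximal ergodic theorem, on a set of positive measure we have
$$\Psi_m:=2\log J_m-\Lambda m+\tfrac12c_0N_m\ge0\quad\text{for all }m\geq0.$$
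Note that $\Sigma(z)=\sum_me^{-\Psi_m-c_0N_m/2}$. Consider an interval of values of $m$ on which $N_m$ is constant. There $\Psi_m-\Psi_{m-1}=2\log J^u(f^{-m}z)-\Lambda$, with $f^{-m}z\in V$. By \eqref{persist}, as $m$ increases we first meet values $J^u\ge3$, then at most one value in $[1/2,3)$, and then only values $J^u<1/2$. So $\Psi_m$ first increases by at least $1/2$ at each step and then, after at most one further step, decreases by at least $2$ at each step.

Since $\Psi_m\ge0$, the sum of $e^{-\Psi_m}$ over the interval is at most $C$. Hence $\Sigma(z)\le C\sum_Ne^{-c_0N/2}$, which is a constant independent of $\ve$. Lemma \ref{size} and (D) now give a transverse intersection, a contradiction.

For the second inequality we repeat the count in Lemma \ref{crude}, without the sets $U$. By Lemma \ref{norm} we may take $k=q\Lambda+O(1)$, and $\varrho$ then depends on $q$ but not on $\ve$. Both endpoints of a trimmed piece lie in $K$. If $\ve$ is small, (D) shows that they are at distance at most $\varrho/2$. So all trimmed pieces have size $\le\varrho$, and \eqref{count} bounds the number of arcs needed to cover all of $\Gamma$. Thus
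$$(r-1)h_\mu(f)\le\Lambda-\lambda(\mu)+O(q^{-1}\log q).$$
Add the inequality $h_\mu(f)\le\lambda(\mu)$ and take $q$ large.
\end{proof}

\subsection{Measures with large exponent}

\begin{lemma}\label{half}
Fix $\eta>0$ and let $\ve$ be small. If $d\ge0$, then every ergodic $\mu\ne\delta_Q$ satisfies $\lambda(\mu)\le\log2+2\eta$.
\end{lemma}

\begin{proof}
Put $\alpha=\log2+\eta$ and assume $\lambda(\mu)>\alpha$. Cut a typical orbit into gaps at the hyperbolic times for $\log J^u-\alpha$, as in Proposition \ref{fine}. At a hyperbolic time $\Sigma\le\sum_me^{(\Lambda-2\alpha)m}$, which is bounded in terms of $\eta$. So Lemma \ref{size} gives a curve $\sigma$ with $\delta=\delta(\eta)$. This curve is disjoint from $W^u(Q)$. By Lemma \ref{trap}, $\xi\ge0$ on $\sigma$ and on $f\circ\sigma$. Therefore $|x|\le1-\delta/4$ at every hyperbolic time.

Fix a large $L$. There is $\delta'=\delta'(\delta,L)$ such that a point of $K$ with $|x|>1-\delta'$ needs more than $L$ iterates to reach $\{|x|\le1-\delta/4\}$. So a string of consecutive gaps of length $\le L$ stays in $\{|x|\le1-\delta'\}$. Put $\omega=(1-x^2)^{-1/2}$. Since $|T_2'|=2\omega/(\omega\circ T_2)$, for small $\ve$ we have $\|Df(z)\|\le e^\alpha\omega(z)/\omega(fz)$ along such a string. Thus the sum of $\log J^u-\alpha$ over the string is at most $\log(4/\delta)$.

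The sum over a gap of length $>L$ is at most $\log5$. Hence $\lambda(\mu)\le\alpha+L^{-1}\log(20/\delta)\le\alpha+\eta$, if $L$ was chosen large enough in terms of $\eta$.
\end{proof}

\begin{lemma}\label{cold}
If $\mu$ is ergodic and $\Delta=\Lambda-\lambda(\mu)\in(0,1/2]$, then $h_\mu(f)\le C\Delta\log(1/\Delta)$.
\end{lemma}

\begin{proof}
Lemma \ref{norm} gives $\mu(K\setminus V)\le\Delta/c_0$. Put $G=V\cap\{J^u\ge3\}$. By \eqref{persist}, an orbit can leave $G$ only by leaving $V$. So stays in $G$ occur with frequency at most $\Delta/c_0$. By Lemma \ref{norm}, the sum of $\log J^u-\Lambda$ over each stay is at most $C$. It follows that $\int_{K\setminus G}(\Lambda-\log J^u)\,d\mu\le C\Delta$. The integrand is at least $1/4$ on $V\setminus G$ and at least $-1$ everywhere. Hence
$$\int_{K\setminus G}(3-\log J^u)\,d\mu\le C\Delta.$$

Code a point of a typical set by the integers $a_l$, where $a_l=0$ if $f^lz\in G$ and $a_l=2-\lfloor\log J^u(f^lz)\rfloor\ge1$ otherwise. Their average is at most $C\Delta$. Fix a code. When $a_l\ge1$, apply Lemma \ref{step} with $r=2$, $g=f$ and $k=2$. This multiplies the number of pieces by at most $Ce^{a_l}$ and does not increase their sizes.

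During a stay in $G$ we only trim. At the start of the stay each piece is a graph $y=g(x)$ of slope at most $2$, since $J^u\ge3$ at one of its points. Its successive images are again graphs. At each iterate the length is multiplied by at most $5$, and $\sup|g''|$ is replaced by at most $C\ve(1+\sup|g''|)$. So the product of the length and $\sup|g''|$ stays bounded. At the end of the stay, each piece can therefore be cut into at most $C$ bounded curves of size $\le\varrho$.

By (A) and (C), $h_\mu(f)\le H(C\Delta)+C\Delta$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{The two cases}
Fix $\eta>0$ small, depending on $r$. Take $\ve_0$ and $b$ so small that Sect.3 applies. Write $\Pi=\Pi_f$, let $X$ be the Borel homoclinic class of $P$, and let $a_c$ be given by Corollary \ref{threshold}. By Lemma \ref{norm}, $\lambda^u_M=\Lambda$, and $\delta_Q$ is the only measure with this exponent.

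The map $T_2$ has hyperbolic Cantor sets with entropy arbitrarily close to $\log2$, and these persist as horseshoes of $f$. So there is an ergodic $\mu\neq\delta_Q$ with $h_\mu(f)\ge\log2-\eta$. By Ruelle's inequality,
\begin{equation}\label{lower}
\Pi(s)\geq\F_s(\mu)\ge(1+s)(\log2-\eta)\quad\text{for }s\ge0.
\end{equation}
Let $\mathcal E$ be the set of ergodic measures with positive exponent which differ from $\delta_Q$ and are not carried by $X$. Proposition \ref{unstable} gives
\begin{equation}\label{other}
\sup_{\mathcal E}\F_s\le\min\{\Lambda/r+\eta,\Lambda/2\}+s\Lambda/2\quad\text{for }s\ge0.
\end{equation}

Call $s\ge0$ {\it regular} if $\sup_{\mathcal E}\F_s<\Pi(s)$ and condition $(*)$ of Lemma \ref{SPR} holds. If $r>2$, every $s\ge0$ is regular. Indeed, \eqref{lower} gives $\Pi(s)>(1+s)\Lambda/r$. For $s\le2$ the bound \eqref{other} is smaller than \eqref{lower}, and for $s\ge2$ it is smaller than $s\Lambda$.

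Let $s$ be regular. Exponents lie in $[0,\log5]$, so $\Pi(s')=\max\{\Pi_X(s'),s'\Lambda\}$ for all real $s'$ near $s$. If moreover $\Pi_X(s)=\Pi(s)$, then Lemma \ref{SPR} and Theorem \ref{BCS} apply to $X$. In that case $\Pi_X$ is real analytic near $s$, and $X$ carries exactly one equilibrium measure. The only other possible ergodic equilibrium measure is $\delta_Q$.

\medskip
\noindent{\it Proof of (I).}
Since $Q$ has a transverse homoclinic point, some iterate $f^N$ has a horseshoe conjugate to the full shift on two symbols, in which $Q$ is a constant sequence. On this horseshoe $\log\|Df^N|E^u\|$ is H\"older continuous. So the Bernoulli measure giving weight $p$ to the other symbol has exponent at least $N\Lambda-C_1p$ for $f^N$, where $C_1$ depends on $f$. Its entropy is at least $p\log(1/p)$. Taking $p=e^{-C_1s-1}$ gives
$$\Pi(s)-s\Lambda\ge N^{-1}e^{-C_1s-1}>0.$$

For the upper bound let $s\ge4$. Measures with $\Lambda-\lambda(\mu)>1/2$ have $\F_s(\mu)<s\Lambda$, since $h_\mu(f)\le\log5$. So Lemma \ref{cold} gives
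$$\Pi(s)-s\Lambda\le\sup_{\Delta>0}\Delta\left(C\log(1/\Delta)-s\right)\le Ce^{-s/C}.$$
For $s\le4$ it suffices to enlarge $C$.

Next we check that $s$ is regular whenever $-s\in I$. Only the case $r=2$ remains. If $s\ge1$, then $\Pi(s)>s\Lambda\ge(1+s)\Lambda/2$. This gives $(*)$, and by \eqref{other} it gives the other condition too.

Let $a=a^*$ and $0<s<1$. By \cite[Sect.3]{SenTak1}, the entropy of $f|K$ is then upper semi-continuous, and $f|K$ is a factor of the full shift on two symbols, which record the side of the tangency on which a point lies. The exponent $\lambda$ is upper semi-continuous as well. So if $\nu_i\to\mu$ and $\F_s(\nu_i)\to\Pi(s)$, then $\F_s(\mu)=\Pi(s)$ and $\lambda(\nu_i)\to\lambda(\mu)$. Almost every ergodic component of $\mu$ is an equilibrium measure, and so has exponent at least $\Pi(s)/(1+s)$. This is $(*)$.

Now let $\mu\in\mathcal E$. If $\lambda(\mu)\le\log2-2\eta$, then $\F_s(\mu)\le(1+s)(\log2-2\eta)$. Otherwise $\mu(K\setminus V)\le C\eta$ by Proposition \ref{unstable}. Then one symbol has frequency at least $1-C\eta$, so $h_\mu(f)\le1/2$ and $\F_s(\mu)\le1/2+s\Lambda/2$. Both bounds are smaller than \eqref{lower}. So $s$ is regular.

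Since $\Pi(s)>s\Lambda$, the measure $\delta_Q$ is not an equilibrium measure, and $\Pi=\Pi_X$ near every regular $s$. This proves analyticity and uniqueness on $I$. The mixing properties follow from Theorem \ref{BCS}, because $P\in X$. The entropy of the equilibrium measure is at least $\Pi(s)-s\Lambda>0$. If $\PP$ were affine on a subinterval of $I$, it would be affine on all of $I$, contradicting the two exponential bounds. So $\PP$ is strictly convex on $I$.

\medskip
\noindent{\it Proof of (II).}
Let $\Pi_0(s)$ be the supremum of $\F_s$ over the ergodic measures $\mu\ne\delta_Q$ with $\lambda(\mu)>0$. Then $\Pi(s)=\max\{\Pi_0(s),s\Lambda\}$. By Lemma \ref{half} and \eqref{lower}, all slopes of the convex function $\Pi_0$ are at most $\log2+2\eta<\Lambda$, and
$$\left|\Pi_0(s)/(1+s)-\log2\right|\le2\eta\quad\text{for }s\ge0.$$
So the graphs of $\Pi_0$ and $s\mapsto s\Lambda$ cross exactly once, at some $s_c=1+O(\eta)$, and $\Pi$ has a corner there. For $s>s_c$ the only equilibrium measure is $\delta_Q$. Thus $t_c=-s_c$, and we may let $\eta\to0$ as $(a,b)\to(2,0)$.

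Let $r>2$. For $0\le s<s_c$ we have $\Pi=\Pi_X$ near $s$, because $s$ is regular and $\Pi(s)>s\Lambda$. By continuity $\Pi(s_c)=\Pi_X(s_c)$. Also $Q\notin X$, since $Q$ has no transverse homoclinic point. The remaining assertions follow from the discussion of regular values above. \qed

\subsection{Optimality in class $C^2$}
We prove Theorem \ref{sharp} by inserting oscillations into a flat homoclinic tangency, a device used in \cite{DowNew05,Buz14}. We need two known results.

The first is due to Gonchenko, Turaev $\&$ Shilnikov \cite{GTS07}. A smooth surface diffeomorphism with a homoclinic tangency of a saddle can be approximated, in any $C^k$ topology, by smooth ones having a homoclinic tangency of any prescribed order for the continuation of that saddle.

The second is Katok's theorem \cite[Theorem S.5.9]{KatHas95}. An ergodic hyperbolic measure of positive entropy of a $C^2$ surface diffeomorphism is approximated, in entropy and in exponents, by horseshoes. Horseshoes persist under $C^1$-small perturbations.

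Put $s_0=1-\ve$. All maps below are so $C^2$-close to $(T_2(x),0)$ that Sect.3 applies, and they are modified outside $B$ as described there. We consider the condition
\begin{equation}\label{below}
\Pi_f(s)<(1+s)\Lambda(f)/2\quad\text{for }s=0\text{ and }s=s_0.
\end{equation}
By convexity, it implies the same inequality on $[0,s_0]$.

\smallskip
\noindent{\it Step 1 (a map with a flat tangency).}
For small $\kappa>0$, define $T$ by
$$T(-\cos u)=-\cos(2u+\kappa\sin2u).$$
This is an entire function, and it tends to $T_2$ as $\kappa\to0$. It satisfies $T(0)=1$, $T(\pm1)=-1$ and $T'(-1)=(2+2\kappa)^2=:e^{\Lambda_0}$. On $[-1,1]$ it is a factor of an expanding circle map of degree two whose derivative is at most $2+2\kappa$. So every ergodic measure on $[-1,1]$ other than $\delta_{-1}$ has entropy at most $\log2<\Lambda_0/2$ and exponent at most $\Lambda_0/2$. Hence the map $(T(x),0)$ satisfies \eqref{below}.

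Consider the maps $(T(x)+c+by,-bx)$, which have Jacobian $b^2>0$. For $b=0$, the second image of the critical point crosses the fixed point near $-1$ as $c$ passes through $0$. So there is $c(b)\to0$ for which $d=0$. The corresponding map has a homoclinic tangency of $Q$. By Lemma \ref{crude}, applied with a large $r$, it satisfies \eqref{below} when $b$ is small.

By \cite{GTS07}, an arbitrarily $C^3$-small perturbation creates a tangency of order at least $3$. A further $C^3$-small local perturbation gives a smooth map $f_0$ for which $W^u(Q)\cap W^s(Q)$ contains an arc $J$. By \eqref{usc} with $r=3$, we may assume that $f_0$ satisfies \eqref{below}. From now on $\Lambda=\Lambda(f_0)$.

\smallskip
\noindent{\it Step 2 (oscillations).}
Shrink $J$ so that its iterates are pairwise disjoint. Choose subarcs $J_1,J_2,\ldots$ of $J$ with pairwise disjoint neighborhoods $O_i$, which avoid the other iterates of $J$ and a neighborhood of $Q$. Put $r_i=2+1/i$. We construct smooth maps $f_i$ satisfying \eqref{below} and $h_{\rm top}(f_i)>\Lambda/r_i-1/i$. Each $f_i$ is obtained by composing $f_{i-1}$ with a diffeomorphism supported in $O_i$, and is as $C^2$-close to $f_{i-1}$ as we wish. These perturbations change neither $\Lambda$ nor the orbits of the arcs $J_l$, $l>i$.

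Given $f_{i-1}$, take coordinates $(u,v)$ in which $J_i\subset\{u=0\}$. Take a bump function $\chi$ supported in $O_i$ and equal to $1$ near $J_i$. Put
$$\tau_N(u,v)=(u+N^{-r_i}\chi(u,v)\sin Nv,\ v),\qquad g_N=\tau_N\circ f_{i-1}.$$
The maps $g_N$ are bounded in $C^{r_i}$ and converge to $f_{i-1}$ in $C^2$. Since $r_i>2$, \eqref{usc} shows that $g_N$ satisfies \eqref{below} for large $N$. It also has transverse homoclinic points of $Q$, at the zeros of $\sin Nv$ on $J_i$.

For large $n$ there is a thin rectangle along $J_i$, contained in $\{|u|\le C_ie^{-\Lambda n}\}$, with the following property. Its $f_{i-1}^n$-image is a strip stretched along $J_i$ and contained in the same set, and its intermediate images avoid $O_i$. This is the usual passage near a saddle whose contraction is stronger than its expansion. Choose $N$ so that $N^{-r_i}$ is a large fixed multiple of $C_ie^{-\Lambda n}$. Then $\tau_N$ makes the strip cross the rectangle at least $c_iN$ times, where $c_i>0$ does not depend on $n$. Thus
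$$h_{\rm top}(g_N)\ge n^{-1}\log(c_iN)\longrightarrow\Lambda/r_i.$$
Take $f_i=g_N$ with $N$ large.

\smallskip
\noindent{\it Step 3 (the limit).}
Make the successive perturbations so small that $f_i$ converges in $C^2$ to an embedding $f$ within the prescribed distance of $(T_2(x),0)$. We may also require that $f$ retains a transverse homoclinic point of $f_1$ and, by Katok's theorem, that $h_{\rm top}(f)>\Lambda/r_i-1/i$ for every $i$. Then $h_{\rm top}(f)\ge\Lambda/2$. Ruelle's inequality gives $\Pi_f(s)\ge(1+s)\Lambda/2$ for all $s\ge0$.

Conversely, let $0\le s\le s_0$ and let $\mu$ be ergodic for $f$. If $h_\mu(f)=0$, then $\F_s(\mu)\le s\Lambda<(1+s)\Lambda/2$. Otherwise Katok's theorem gives
$$\F_s(\mu)\le\liminf_i\Pi_{f_i}(s)\le(1+s)\Lambda/2.$$
So $\Pi_f(s)=(1+s)\Lambda/2$ on $[0,s_0]$.

If $\Pi_f$ were real analytic at every point of $[s_0,1)$, this identity would extend to $s=1$ and give $\Pi_f(1)=\Lambda$. But $Q$ has a transverse homoclinic point, so $\Pi_f(1)>\Lambda$ by the lower bound in the proof of (I). This completes the proof of Theorem \ref{sharp}. \qed

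\end{document}
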